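\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mext}{M_{\rm ext}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}

\begin{document}

\begin{center}
{\LARGE\bf Exact Entropy Inequalities and the Limits of\\[2mm]
the Black Hole Weak Gravity Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider classical gravity coupled to photons, scalars and massive vectors, with nonlinear couplings among the scalars and field strengths that obey the dominant energy condition. We construct the static, spherical black holes of maximal entropy. Unless the Reissner-Nordstr\"om black hole is an exact solution, they have more entropy than it does at the same mass and charge, and their extremal mass lies below their charge. This holds at every charge and in every dimension $D\geq4$, with no derivative expansion and no assumption of thermodynamic stability. It proves the mild weak gravity conjecture for such theories when they have no moduli. We also find the exact sign of each threshold: scalars raise the entropy and massive vectors lower it. As a result, a ghost-free, two-derivative completion of dilaton gravity can violate the black hole form of the conjecture at every multiple of a given charge. When the dilaton is given a small mass, arbitrarily many extremal black holes are unable to split into smaller ones with parallel charges.
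\end{abstract}

\tableofcontents

\section{Introduction}

A black hole of greatest entropy at given mass and charge is also a state of least energy at given area and charge. Adding a field to a theory can affect this minimization in two ways. A scalar supplies a new direction in which to relax, so the energy can only go down. A massive vector supplies a new Gauss law, and satisfying it can cost energy. In this paper we turn these two observations into exact inequalities.

The weak gravity conjecture (WGC) asks for states whose charge-to-mass ratio is at least that of a very large extremal black hole \cite{AMNV}. Smaller black holes can be these states if higher-derivative corrections have the right sign \cite{KMP}. Cheung, Liu and Remmen \cite{CLR} derived this sign from the inequality
\begin{equation}
\Delta S=S-\wt S>0,
\end{equation}
where $\wt S$ is the Reissner-Nordstr\"om (RN) entropy at the same mass and charge. Their argument applies to tree-level exchange of heavy fields. It works to first order in the four-derivative couplings, requires positive specific heat, and assumes that the black hole is a local minimum of the Euclidean action. They also concluded that each mass threshold separately increases the entropy.

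Later work went in two directions. One keeps the derivative expansion and adds rotation, more charges, or input from unitarity and relative entropy \cite{HNS,BLS,RS,CLR2,GP,AHLR,CU}. The other is exact in the field strength but contains no heavy fields. In causal nonlinear electrodynamics, where the metric is given by a quadrature, the extremal mass-to-charge ratio increases monotonically to its RN value \cite{AMNY,RT1,RT2}.

We treat nonlinear electrodynamics and dynamical heavy fields together, at finite masses and couplings. In units $G=\hbar=1$, the Lagrangian is
\begin{equation}
\mathcal L=\frac1{4\pi}\left[\frac R4-\frac12\gamma_{ab}(\phi)\nabla_\mu\phi^a\nabla^\mu\phi^b-\frac12\mu^2_{\alpha\beta}(\phi)A^\alpha_\mu A^{\beta\mu}+L(\phi,F^I)\right].
\label{eq:L}
\end{equation}
The vectors $A^I=(A^i,A^\alpha)$ comprise photons $A^i$ and massive fields $A^\alpha$. The function $L$ contains the scalar potential and all dilatonic, axionic, kinetic-mixing and Born-Infeld-like couplings. Our main hypothesis is the dominant energy condition, and the full list is in \Sec{sec:assume}.

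Fix the charges and let $\wt q$ be their canonically normalized magnitude. Among static, spherical black holes, let $\Mext$ be the infimum of the mass and $S(M)$ the maximal entropy. We show that this maximum is attained by a smooth black hole of nonzero temperature for almost every $M>\Mext$. At the remaining masses, $S(M)$ is defined as the limit from above. Our results are as follows.

\medskip\noindent{\bf A. Positivity.} For every charge and every $M\geq\wt q$,
\begin{equation}
S(M)\geq\wt S(M),\qquad \Mext\leq\wt q.
\label{eq:A}
\end{equation}
Each inequality is strict unless the corresponding RN black hole solves the full theory exactly.

\medskip\noindent{\bf B. Thresholds.} Compare the theory with the truncations in which some scalars are frozen or the massive vectors are deleted. Then
\begin{equation}
S_{\text{scalars frozen}}\;\leq\;S\;\leq\;S_{\text{vectors deleted}},
\label{eq:B}
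\end{equation}
and the extremal masses are ordered oppositely. Equality requires that an optimal solution of the truncated theory also solve the full theory.

\medskip\noindent{\bf C. Weak gravity.} If the vacuum is isolated, $\Mext/\wt q\to1$ at large charge, so \Eq{eq:A} is the WGC inequality at every charge. If there are no massive vectors, $\Mext/\wt q$ is nondecreasing along every ray in charge space.

\medskip\noindent{\bf D. Sharpness.} Neither condition in C can be dropped. There is a two-derivative theory with a massless dilaton and one massive vector in which, along generic charge rays, every static, spherical black hole fails the WGC bound. For electric charge the failure extends to all complete maximal initial data, with no symmetry assumed. If the dilaton has a small mass, the WGC holds but $\Mext/\wt q$ is not monotonic.

\medskip
Result A removes the perturbative and stability assumptions of Ref.~\cite{CLR} for the theories in \Eq{eq:L}. Result B shows that its statement about individual thresholds holds for spin zero and is reversed for spin one. Results C and D extend the monotonicity theorem of Refs.~\cite{AMNY,RT1} to theories with scalars and show that it does not extend to massive vectors.

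We prove A and B in \Sec{sec:proof}, using an existence theorem that is established in \Sec{sec:exist}. Results C and D are proved in \Sec{sec:WGC}, and \Sec{sec:disc} describes their scope. We work in $D=4$ and treat general $D$ in App.~\ref{app:D}.

\section{Proof of the Entropy Inequalities}\label{sec:proof}

\subsection{Assumptions}\label{sec:assume}

All couplings are smooth, and no field is charged under the photons. We make three further assumptions.

First, the scalar metric $\gamma_{ab}$ is positive definite and complete, and the matrix $\mu^2_{\alpha\beta}$ is positive definite.

Second, the electric response is invertible. Evaluate $L$ on radial electric and magnetic fields $E^I$ and $B^I$. At fixed $\phi$ and $B$, we require the map $E\mapsto\Pi=\partial L/\partial E$ to have positive-definite Jacobian and to take a convex neighborhood of $E=0$ onto all values of $\Pi$. The energy density
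\begin{equation}
\HH(\phi,X)=\max_E\,(E^I\Pi_I-L),\qquad X=(\Pi,B),
\label{eq:H}
\end{equation}
is then smooth and tends to infinity with $|\Pi|$, locally uniformly in $\phi$ and $B$. The scalar potential is $V(\phi)=\HH(\phi,0)$.

Third, there is a Minkowski vacuum, $V(\phi_\infty)=0$, and radial fields obey the dominant energy condition. Their tangential pressure is $X\cdot\partial_X\HH-\HH$, and the inequalities we need are
\begin{equation}
\HH\geq0,\qquad X\cdot\partial_X\HH\leq2\HH.
\label{eq:DEC}
\end{equation}

The last two assumptions hold in any two-derivative theory with a positive gauge kinetic matrix and a potential whose minimum is zero. They also hold in Born-Infeld theory. More generally, \Eq{eq:DEC} follows from causality in nonlinear electrodynamics with a weak-field expansion \cite{RT2}.

By \Eq{eq:DEC}, the rescaled density
\begin{equation}
\HH_\lambda(\phi,X)=\lambda^2\HH(\phi,X/\lambda)
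\label{eq:Hlambda}
\end{equation}
is nondecreasing in $\lambda$. At $\phi_\infty$ it tends to a quadratic form $H(X)/2$ as $\lambda\to\infty$, which is the Maxwell energy density of the vacuum. Hence
\begin{equation}
\HH(\phi_\infty,X)\leq\tfrac12H(X).
\label{eq:Maxwell}
\end{equation}
For photon charges $(q_i,p^i)$, the canonical charge is
\begin{equation}
\wt q^{\,2}=\min_{q_\alpha}H(q_i,q_\alpha,p^i),
\label{eq:qtilde}
\end{equation}
where $p^\alpha=0$ and the minimization sets the massive electric fields to zero. We take $\wt q>0$. The RN horizon radius is $\wt\rho=M+\sqrt{M^2-\wt q^{\,2}}$, and $\wt S=\pi\wt\rho^{\,2}$.

\subsection{Mass Functional}\label{sec:functional}

We consider metrics
\begin{equation}
\dd s^2=-\sigma^2N\,\dd t^2+\frac{\dd r^2}{N}+r^2\dd\Omega^2,\qquad N=1-\frac{2m(r)}r,
\label{eq:metric}
\end{equation}
with electrostatic potentials $\psi^I(r)$, so that $E^I=\psi'^I/\sigma$ and $B^I=p^I/r^2$. By a static black hole we mean a solution of this form with $N(\rho)=0$ and $N>0$ for $r>\rho$. At infinity we require $m\to M$, $\sigma=1+o(1/r)$ and $\phi\to\phi_\infty$.

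The radial components of the massive vectors vanish by their equations of motion, and the angular Einstein equation follows from the Bianchi identity. The remaining equations come from the radial Lagrangian
\begin{equation}
\sigma m'-\frac12\sigma r^2N\gamma_{ab}\phi'^a\phi'^b+\frac{r^2\mu^2_{\alpha\beta}\psi^\alpha\psi^\beta}{2\sigma N}+q_I\psi'^I-\sigma r^2\HH,
\label{eq:radial}
\end{equation}
where $q_I=r^2\Pi_I$ is varied independently. Varying $\psi^I$ shows that the $q_i$ are constant and gives the massive Gauss law
\begin{equation}
\psi^\alpha=\frac{\sigma N}{r^2}(\mu^{-2})^{\alpha\beta}q'_\beta.
\label{eq:Gauss}
\end{equation}
We eliminate $\psi^\alpha$ and collect the remaining matter variables as $\Phi=(\phi^a,q_\alpha)$. The Lagrangian becomes $\sigma(m'-u-rNK/2)$, where
\begin{equation}
u=r^2\HH\!\left(\phi,\frac{q}{r^2},\frac p{r^2}\right),\qquad
K=r\gamma_{ab}\phi'^a\phi'^b+\frac{(\mu^{-2})^{\alpha\beta}q'_\alpha q'_\beta}{r^3}.
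\label{eq:uK}
\end{equation}
Both $u$ and $K$ are nonnegative. In terms of $Y=\sigma rN$, the field equations are
\begin{equation}
\sigma'=\sigma K,\qquad Y'=\sigma(1-2u),\qquad
\left(Y\frac{\partial K}{\partial\Phi'}\right)'=Y\frac{\partial K}{\partial\Phi}+2\sigma\frac{\partial u}{\partial\Phi}.
\label{eq:EOM}
\end{equation}
Since $r-Y\to2M$, the second equation gives $M=\MM[\sigma,\Phi]$, where
\begin{equation}
\MM[\sigma,\Phi]=\frac12\int_0^\infty(1-\sigma+2\sigma u)\,\dd r
\label{eq:M}
\end{equation}
and we set $\sigma=0$ inside the horizon. It is well known that static black holes are critical points of the mass at fixed area \cite{SW}, and functionals of this type underlie scaling proofs of no-hair theorems \cite{Heusler}. We need a global minimum, and to obtain one we enlarge the domain.

Define a \emph{configuration} to be a pair $(\sigma,\Phi)$ with the following properties. The function $\sigma:(0,\infty)\to[0,1]$ is nondecreasing, with finite inner radius $r_0=\inf\{r:\sigma(r)>0\}$. On $(r_0,\infty)$, $\Phi$ is locally in the Sobolev space $H^1$, and $\phi\to\phi_\infty$. Finally,
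\begin{equation}
\sigma(r_2)\geq\sigma(r_1)\exp\int_{r_1}^{r_2}K\,\dd r\qquad\text{for }r_0<r_1<r_2.
\label{eq:relax}
\end{equation}
Thus the first field equation is relaxed to an inequality. For a configuration of finite mass we define $Y(r)=\int_{r_0}^r\sigma(1-2u)$. For $\rho\geq0$ we set
\begin{equation}
M_*(\rho)=\inf\{\MM[\sigma,\Phi]:r_0\geq\rho\}.
\end{equation}
Clearly $M_*(\rho)\geq\rho/2$, and constant $\Phi$ shows that $M_*$ is finite. We call a minimizer \emph{proper} if $Y>0$ on $(r_0,\infty)$.

\medskip\noindent{\bf Existence theorem.} \emph{
\begin{enumerate}
\item[(a)] For every $\rho\geq0$ there is a proper minimizer.
\item[(b)] If $\rho'>\rho$, then $0\leq M_*(\rho')-M_*(\rho)\leq(\rho'-\rho)/2$.
\item[(c)] Every proper minimizer is a smooth, asymptotically flat solution of \Eq{eq:EOM} on $(r_0,\infty)$, with mass $M_*(\rho)$.
\item[(d)] Let $\rho(M)=\max\{\rho:M_*(\rho)\leq M\}$. For almost every $M>M_*(0)$ there is a static black hole of mass $M$ with a smooth, nondegenerate horizon of radius $\rho(M)$.
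\end{enumerate}}

The proof is in \Sec{sec:exist}. Every static black hole is a configuration, so its radius is at most $\rho(M)$. By (b), $\rho(M)$ is continuous from the right. The quantities in the introduction are therefore
\begin{equation}
\Mext=M_*(0),\qquad S(M)=\pi\rho(M)^2.
\end{equation}

\subsection{Positivity Argument}

Let $M\geq\wt q$. Take the configuration with inner radius $\wt\rho$ and, outside it, $\sigma=1$, $\phi=\phi_\infty$, and $q_\alpha$ equal to the constant that minimizes \Eq{eq:qtilde}. It has $K=0$, and \Eq{eq:Maxwell} gives $u\leq\wt q^{\,2}/2r^2$. Hence
\begin{equation}
M_*(\wt\rho)\leq\frac{\wt\rho}2+\frac{\wt q^{\,2}}{2\wt\rho}=M.
\label{eq:trial}
\end{equation}
This gives $\rho(M)\geq\wt\rho$. Setting $M=\wt q$ gives $\Mext\leq M_*(\wt q)\leq\wt q$.

Suppose that \Eq{eq:trial} is an equality. Then the trial configuration is a minimizer, and $u=\wt q^{\,2}/2r^2$ throughout its exterior. It follows that $Y=r-2M+\wt q^{\,2}/r$, which is positive for $r>\wt\rho$. By (c), the configuration solves the full field equations. Its metric is RN, its scalars are constant, and its massive vectors vanish by \Eq{eq:Gauss}.

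In every other case $M_*(\wt\rho)<M$. Continuity of $M_*$ then gives $\rho(M)>\wt\rho$, so that
\begin{equation}
\Delta S>0.
\end{equation}
For $M=\wt q$ we likewise obtain $\Mext<\wt q$. This proves A.

In particular, suppose that a coupling $\phi F^2$ or $\phi F\wt F$ sources some scalar, or that the $F^4$ term in $L$ is nonzero on the given charges. Then both inequalities are strict at every mass and every multiple of those charges. By (d), there are smooth black holes of positive temperature with $M<\wt q$.

\subsection{Explicit Example}

Better trial functions give explicit bounds. Take a massive dilaton, with $\gamma=1$ and $L=-\frac12m_\phi^2\phi^2-\frac14e^{-2a\phi}F^2$, and give the black hole electric charge $q>0$. Choose $\phi=-\ell(\rho/r)^4$ with $a\ell\geq0$, and $\sigma=\exp(-\int_r^\infty K)$. We use $1-\sigma\leq\int_r^\infty K$, $\sigma\leq1$, and $e^{-y}\leq1-y+y^2/2$ for $y\geq0$. Then \Eq{eq:M} gives
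\begin{equation}
2\MM\leq\rho+\frac{q^2}\rho-\frac{2aq^2}{5\rho}\ell+\left(\frac{m_\phi^2\rho^3}5+\frac{2\rho}7+\frac{2a^2q^2}{9\rho}\right)\ell^2.
\end{equation}
Minimizing over $\ell$, we find that $M_*(\rho)$ lies below $\rho/2+q^2/2\rho$ by at least
\begin{equation}
\Delta(\rho)=\frac{a^2q^4}{10\rho^3}\left(m_\phi^2\rho^2+\frac{10}7+\frac{10a^2q^2}{9\rho^2}\right)^{-1}.
\end{equation}
Together with (b), this yields
\begin{equation}
\Delta S\geq4\pi\wt\rho\,\Delta(\wt\rho),\qquad \Mext\leq q-\Delta(q)
\end{equation}
for all values of the parameters. When $m_\phi q$ is large, $\Delta(q)/q\simeq a^2/10m_\phi^2q^2$. This agrees with the perturbative shift $2d_0/5q^2$ of Ref.~\cite{CLR}, whose coefficient $d_0$ equals $a^2/4m_\phi^2$ in this model.

\subsection{Thresholds and Monotonicity}\label{sec:thresh}

\noindent{\bf Comparison lemma.} \emph{Let a second theory, which may depend on only some of the variables $\Phi$, satisfy $\hat u\leq u$ and $\hat K\leq K$ pointwise. Then $\hat M_*(\rho)\leq M_*(\rho)$. If equality holds at $\rho$, then $\hat u=u$ and $\hat K=K$ along every proper minimizer of the first theory, and this is also a proper minimizer of the second.}

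\medskip
To prove this, note from \Eq{eq:relax} that a configuration of the first theory is a configuration of the second, with no larger mass. If the minima agree, a proper minimizer of the first theory must have $\hat u=u$. It then has the same $Y$ in both theories, so it is a proper minimizer of both. Applying (c) in each gives $K=\sigma'/\sigma=\hat K$.

Raising a scalar mass increases $u$, while raising a vector mass decreases $K$. Thus $S(M)$ is nonincreasing in the scalar potential and nondecreasing in the vector mass matrix.

To freeze scalars, we restrict $\phi$ to a closed submanifold through $\phi_\infty$. This shrinks the set of configurations and cannot lower $M_*$. If $M_*(\rho)$ is unchanged, a proper minimizer of the restricted theory is also one of the full theory, so it solves the full equations.

To delete the massive vectors, we set $A^\alpha=0$ in \Eq{eq:L}. The maximum in \Eq{eq:H} is then restricted to $E^\alpha=0$, and so
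\begin{equation}
\hat\HH=\min_{\Pi_\alpha}\HH\leq\HH.
\end{equation}
The minimum lies at the unique point where $E^\alpha=\partial\HH/\partial\Pi_\alpha$ vanishes, so $\hat\HH$ inherits our assumptions. The last term of $K$ is absent from $\hat K$, and the lemma gives $\hat M_*\leq M_*$. In the case of equality, a proper minimizer has $q'_\alpha=0$ and hence $A^\alpha=0$. It is then an optimal solution of both theories. This proves B.

The second inequality in \Eq{eq:B} is opposite to the one suggested by the Euclidean argument of Ref.~\cite{CLR}. The reason is visible in \Eq{eq:radial}. The mass term of $\psi^\alpha$ has the opposite sign to that of a scalar, so a solution with real electric fields does not minimize the static Euclidean action in that direction. The total shift from RN is still positive because the trial configuration in \Eq{eq:trial} has constant $q_\alpha$, for which the Gauss law costs nothing.

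\section{Black Hole Spacetime}\label{sec:exist}

We now prove the existence theorem.

\subsection{Compactness}\label{sec:compact}

Consider a configuration of finite mass. Since $\sigma$ is monotonic, $r(1-\sigma)\leq2\MM$, and so $\sigma\to1$. Then \Eq{eq:relax} gives $\int_r^\infty K\leq-\log\sigma\leq(1-\sigma)/\sigma$. For $r>r_0$ it follows that
\begin{equation}
\int_r^\infty sK\,\dd s=r\int_r^\infty K+\int_r^\infty\dd s\int_s^\infty K
\leq\frac1{\sigma(r)}\int_0^\infty(1-\sigma)\,\dd s\leq\frac{2\MM}{\sigma(r)}.
\label{eq:Kbound}
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
{\rm dist}\big(\phi(r),\phi_\infty\big)^2\leq\frac{2\MM}{r\,\sigma(r)}.
\label{eq:dist}
\end{equation}

Now take a sequence $(\sigma_n,\Phi_n)$ of bounded mass. By Helly's theorem we may pass to a subsequence on which $\sigma_n\to\sigma$ pointwise and the inner radii converge. The inner radius $r_0$ of $\sigma$ is finite and is at least the limit of these radii.

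On any interval $[r_1,r_2]\subset(r_0,\infty)$, the $\sigma_n$ are eventually bounded away from zero. By \Eq{eq:dist} and completeness, the $\phi_n$ stay in a compact set. By \Eq{eq:Kbound}, the derivatives $\Phi_n'$ are bounded in $L^2$. The integral $\int_{r_1}^{r_2}u$ is also bounded. Since $\HH$ grows with $|\Pi|$, the $q_\alpha$ are bounded at some point of the interval, and hence on all of it.

A diagonal subsequence therefore converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $\Phi$. The boundary condition survives by \Eq{eq:dist}. Since $K$ is a positive quadratic form in $\Phi'$ with uniformly convergent coefficients, $\int_{r_1}^{r_2}K$ is lower semicontinuous, so \Eq{eq:relax} survives too. The integrand of \Eq{eq:M} is nonnegative, and Fatou's lemma gives
\begin{equation}
\MM[\sigma,\Phi]\leq\liminf\MM[\sigma_n,\Phi_n].
\end{equation}
Thus minimizers exist. Applying the same argument to a sequence of minimizers shows that one of them has the largest inner radius.

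Setting $\sigma$ to zero below some $s>r_0$ produces a configuration with inner radius $s$ and mass
\begin{equation}
\MM+\tfrac12Y(s).
\label{eq:cut}
\end{equation}
The minimizer with the largest inner radius must therefore have $Y>0$, which proves (a). Since $Y'\leq\sigma\leq1$, \Eq{eq:cut} also gives the upper bound in (b). The lower bound is immediate from the definition.

\subsection{Exterior Solution}

Let $(\sigma,\Phi)$ be a proper minimizer. By \Eq{eq:relax}, the function $w(r)=-\log\sigma-\int_r^\infty K$ is nonincreasing and tends to zero. Suppose that $w(r_1)>w(r_2)$ for some $r_0<r_1<r_2$. Define
\begin{equation}
v(r)=\begin{cases}w(r_1)-w(r_2),&r\leq r_1,\\ w(r)-w(r_2),&r_1\leq r\leq r_2,\\0,&r\geq r_2.\end{cases}
\end{equation}
Then $w-v$ is nonnegative and nonincreasing, so $(\sigma e^v,\Phi)$ is a configuration. Almost everywhere we have $e^{v(r)}-1=\nu((r,\infty))$, where $\nu$ is a nonzero positive measure on $[r_1,r_2]$. The mass changes by
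\begin{equation}
-\frac12\int_{r_0}^\infty(e^v-1)Y'\,\dd r=-\frac12\int Y\,\dd\nu<0,
\end{equation}
which is a contradiction. Hence $w=0$ and $\sigma'=\sigma K$.

Next we vary $\Phi$ with compact support in $(r_0,\infty)$, keeping $\sigma=\exp(-\int_r^\infty K)$. Since $\delta\sigma=-\sigma\int_r^\infty\delta K$, exchanging the order of integration gives
\begin{equation}
0=2\,\delta\MM=\int_{r_0}^\infty(Y\delta K+2\sigma\,\delta u)\,\dd r.
\label{eq:weak}
\end{equation}
This is the weak form of the last equation in \Eq{eq:EOM}. The right-hand side of that equation is locally integrable and $Y>0$, so $\Phi'$ is continuous. Iterating the equations shows that all fields are smooth.

Finally, set $N=Y/\sigma r$. Since $1-\sigma$ is monotonic and integrable, $\sigma=1+o(1/r)$. Also $r-Y\to2\MM$, so $N=1-2\MM/r+o(1/r)$. The bound \eqref{eq:Kbound} gives $q_\alpha=O(r^{3/2})$, so the massive field strengths also vanish at infinity. This proves (c).

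\subsection{Horizon}

To control the horizon we use almost-everywhere differentiability, in the manner of Struwe's monotonicity trick \cite{Struwe}. Consider the set on which $M_*'$ vanishes or does not exist. Since $M_*$ is Lipschitz, it maps this set to a set of measure zero. For almost every $M>\Mext$ we therefore have $M_*'(\rho)>0$ at $\rho=\rho(M)>0$.

Take a proper minimizer at such a $\rho$. Its inner radius is $\rho$, by the maximality of $\rho(M)$. For $r$ slightly above $\rho$, \Eq{eq:cut} and $Y'\leq\sigma$ give
\begin{equation}
\sigma(r)(r-\rho)\geq Y(r)\geq2[M_*(r)-M_*(\rho)]\geq c\,(r-\rho)
\end{equation}
for some $c>0$. Thus $\sigma\geq c$, and $K$ is integrable down to $\rho$. It follows that $\Phi$ and $\sigma$ extend continuously to $\rho$, with $Y'(\rho)\geq c$.

Variations that do not vanish at $\rho$ are now allowed in \Eq{eq:weak}. They give
\begin{equation}
Y\frac{\partial K}{\partial\Phi'}=\int_\rho^r\left(Y\frac{\partial K}{\partial\Phi}+2\sigma\frac{\partial u}{\partial\Phi}\right)\dd s.
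\label{eq:hor}
\end{equation}
Near the horizon $|\partial K/\partial\Phi|\leq CK$, so the right-hand side is $O(r-\rho)$ and $\Phi'$ is bounded. The integrand is then continuous at $\rho$. Dividing by $r-\rho$ shows that $\Phi$ is $C^1$ up to the horizon.

Suppose that $\Phi$ is $C^k$ with $k\geq1$. Then $\sigma$ and $Y/(r-\rho)$ are $C^k$. The integrand in \Eq{eq:hor} is a $C^k$ function plus $r-\rho$ times a $C^{k-1}$ function. The average of either over $[\rho,r]$ is $C^k$, so $\Phi$ is $C^{k+1}$.

By induction, $\Phi$, $\sigma$ and $N$ are smooth up to $\rho$. The temperature $Y'(\rho)/4\pi\rho$ is positive. By \Eq{eq:Gauss}, $\psi^\alpha$ vanishes at the horizon, as regularity of a massive vector requires. This proves (d).

\section{The Weak Gravity Conjecture}\label{sec:WGC}

\subsection{General Bounds}

Fix a charge vector $Q=(q_i,p^i)$ and define
\begin{equation}
\zeta(\lambda)=\Mext(\lambda Q)/\lambda.
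\end{equation}
The WGC asks for a state of charge $\lambda Q$ with mass at most $\lambda\,\zeta(\infty)$. Rescaling $r$ and $q_\alpha$ by $\lambda$ in Eqs.~\eqref{eq:uK} and \eqref{eq:M} gives
\begin{equation}
\zeta(\lambda)=\Mext(Q)\Big|_{\HH\to\HH_\lambda,\ \mu\to\lambda\mu}.
\label{eq:scale}
\end{equation}
By the comparison lemma, the first replacement drives $\zeta$ up with $\lambda$ and the second drives it down. If there are no massive vectors, $\zeta$ is therefore nondecreasing.

Now let $\phi_\infty$ be an isolated zero of $V$. Result A gives $\zeta\leq\wt q$, where $\wt q$ refers to $Q$. For the lower bound we may delete the massive vectors, which cannot raise $\zeta$ and does not change $\wt q$. Take minimizers of \Eq{eq:scale} with $\lambda_n\to\infty$. By \Sec{sec:compact}, a subsequence converges to a configuration whose mass, computed with any fixed $\HH_\lambda$, is at most $\zeta(\infty)$.

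Wherever $V>0$, $\HH_\lambda$ increases to infinity. By monotone convergence, the limiting configuration has $V(\phi)=0$ on $(r_0,\infty)$. It is continuous and the vacuum is isolated, so $\phi\equiv\phi_\infty$. Hence
\begin{equation}
\zeta(\infty)\geq\frac12\int_0^\infty\left[1-\sigma\left(1-\frac{\wt q^{\,2}}{r^2}\right)\right]\dd r\geq\frac12\int_0^\infty\min\left(1,\frac{\wt q^{\,2}}{r^2}\right)\dd r=\wt q.
\end{equation}
This proves C.

Monotonicity is strict in a two-derivative theory with an isolated vacuum, a sourced scalar and no massive vectors. In that case $\HH_\lambda$ depends on $\lambda$ only through $\lambda^2V$. Equality at two values of $\lambda$ would force $V=0$ along a minimizer, and hence $\phi\equiv\phi_\infty$, which is not a solution. Every extremal black hole on such a ray is then heavier than any set of extremal fragments with parallel charges.

\subsection{Failure with a Modulus}\label{sec:mod}

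Let $W_\mu$ be a massive vector with field strength $W_{\mu\nu}$, and consider
\begin{equation}
16\pi\mathcal L=R-2(\nabla\phi)^2-2m_\phi^2\phi^2-e^{-2\phi}(F_{\mu\nu}+\epsilon\phi W_{\mu\nu})^2-W_{\mu\nu}W^{\mu\nu}-2\mu^2W_\mu W^\mu,
\label{eq:model}
\end{equation}
with $\epsilon\neq0$ and $\phi_\infty=0$. The kinetic matrix is positive for all $\phi$, and the dominant energy condition holds. The field equations imply $\nabla^\mu W_\mu=0$, so all characteristics lie on the metric light cone. Writing $q_W$ for the massive flux, we have
\begin{equation}
u=\frac{m_\phi^2r^2\phi^2}2+\frac{q^2e^{2\phi}+p^2e^{-2\phi}+(q_W-\epsilon q\phi)^2}{2r^2},\qquad K=r\phi'^2+\frac{q_W'^2}{\mu^2r^3}.
\label{eq:modeluK}
\end{equation}

We take $q\neq0$ and $|p|\neq|q|$. Then no solution has constant $q_W$. If it did, the $q_W$ equation would give $q_W=\epsilon q\phi$, so $\phi$ would vanish identically. The scalar equation would then require $q^2=p^2$.

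Now set $m_\phi=0$. Deleting $W$ leaves Einstein-Maxwell-dilaton theory. Its static, spherical black holes are known in closed form, and the infimum of their masses is \cite{GM,KLOPV}
\begin{equation}
\hat M_{\rm ext}=\frac{|q|+|p|}{\sqrt2}.
\end{equation}
Since $q_W$ cannot be constant, the comparison lemma gives the strict inequality $M_*(\rho)>\hat M_*(\rho)$ for all $\rho\geq0$. The massive vector thus lowers the entropy at every mass. For the same reason $\Mext$ strictly decreases with $\mu$. Here $\HH_\lambda=\HH$, so \Eq{eq:scale} shows that $\zeta$ is strictly decreasing.

To find its limit, take any nondegenerate dilaton black hole. Set $q_W=\epsilon q\phi$, and multiply $\sigma$ by $e^{-v}$, where $v=\int_r^\infty K_W$ and $K_W$ is the last term in \Eq{eq:modeluK}. This gives a configuration of the full theory. Its mass exceeds that of the dilaton black hole by
\begin{equation}
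\frac12\int(1-e^{-v})Y'\,\dd r=\frac12\int Ye^{-v}K_W\,\dd r\leq\frac{\epsilon^2q^2}{2\mu^2}\int_\rho^\infty\frac{\sigma N\phi'^2}{r^2}\,\dd r,
\label{eq:upper}
\end{equation}
which tends to zero as $\mu\to\infty$. Therefore
\begin{equation}
\zeta(\lambda)>\zeta(\infty)=\frac{|q|+|p|}{\sqrt2}\qquad\text{for every }\lambda>0.
\end{equation}
No static, spherical black hole on this ray satisfies the WGC. For $p\neq0$ the extremal dilaton black hole has a regular horizon, so the effect is not due to a singular extremal limit.

The right-hand side of \Eq{eq:upper} equals $-\int\dd^3x\sqrt{-g}\,\Delta\mathcal L$, where
\begin{equation}
\Delta\mathcal L=\frac{\epsilon^2e^{-4\phi}}{8\pi\mu^2}\nabla_\mu\phi\nabla^\rho\phi\,F^{\mu\nu}F_{\rho\nu}
\label{eq:op}
\end{equation}
is the operator generated by tree-level $W$ exchange. The first-order mass shift at fixed area is thus an upper bound on the exact one.

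\subsection{Beyond Spherical Symmetry}

One might hope that rotating or multi-center states restore the WGC in this model. For electric charge we can exclude all states on complete maximal slices. Consider smooth, complete initial data for \Eq{eq:model} with traceless extrinsic curvature and finitely many asymptotically flat ends. We assume the usual falloff, with $\phi$ bounded. At one end let the mass be $M$, the electric charge $q>0$, and $\phi\to0$. We claim that
\begin{equation}
M>q/\sqrt2.
\label{eq:nosym}
\end{equation}
The nonstrict bound is known for pure dilaton gravity \cite{GKLTT}, where it is saturated.

The photon displacement $\Pi$ is divergence free, with flux $4\pi q$ at the chosen end. Define $Z=-\sqrt2e^\phi\Pi$. In the Hamiltonian constraint we use the massive Gauss law and drop nonnegative terms. The scalar curvature $R_3$ of the slice then obeys
\begin{equation}
R_3+2\nabla\!\cdot\!Z-\tfrac12|Z|^2\geq P\equiv|\sqrt2\nabla\phi-e^\phi\Pi|^2+2|\Pi_W-\epsilon\phi\Pi|^2+\frac{2(\nabla\!\cdot\!\Pi_W)^2}{\mu^2}.
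\label{eq:constraint}
\end{equation}

We now use the standard conformal argument. Since $R_3\geq0$, there is a positive solution of $8\nabla^2\omega=R_3\omega$ that tends to $1$ at the chosen end and to a constant $t>0$ at the others. Write $\omega\simeq1-b/r$ at the chosen end. Multiplying the metric by $\omega^4$ gives a complete, scalar-flat, asymptotically flat metric of mass $M-2b$. This mass is nonnegative by the positive mass theorem \cite{SY}.

In the limit $t\to0$, $\omega$ remains positive and $32\pi b=\int(8|\nabla\omega|^2+R_3\omega^2)$. Inserting \Eq{eq:constraint} and integrating by parts, we obtain
\begin{equation}
16\pi M\geq8\sqrt2\,\pi q+\int\left(\tfrac12|4\nabla\omega+\omega Z|^2+P\omega^2\right).
\end{equation}
Suppose that $P$ vanished identically. Its last two terms would give $\Pi\cdot\nabla\phi=0$, and its first term would then give $\Pi=0$. This contradicts $q>0$, which proves \Eq{eq:nosym}.

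\subsection{Failure of Monotonicity with a Gap}

For $m_\phi>0$, the low-energy limit of \Eq{eq:model} is Einstein-Maxwell theory. Results A and C give $\zeta(\lambda)<\zeta(\infty)=\wt q$, so the WGC holds. Nevertheless, for any $n$ and all sufficiently small $m_\phi>0$,
\begin{equation}
\zeta(1)>\zeta(2)>\cdots>\zeta(n).
\label{eq:nonmono}
\end{equation}
These inequalities hold at $m_\phi=0$, so it suffices to show that $\Mext$ is continuous there. The comparison lemma shows that a mass term cannot lower $\Mext$.

For the opposite bound, take a nondegenerate black hole of the massless theory with mass close to $\Mext$. Multiply $\phi$ by a cutoff that falls linearly from $1$ at $r=s$ to $0$ at $r=2s$. Keep $q_W$ unchanged, and recompute $\sigma=\exp(-\int_r^\infty K)$.

Let $\tau=\int_s^\infty rK\,\dd r$ on the original solution. It tends to zero as $s\to\infty$, by \Eq{eq:Kbound}. Since $\phi^2\leq\tau/s$ for $r\geq s$, the same integral is $O(\tau)$ after the cutoff. Inside $s$, $\sigma$ is multiplied by a constant $1+O(\tau/s)$. This changes the mass by $O(\tau)$, because $0<Y(s)\leq s$. The region outside $s$ contributes at most a constant times $\tau+\int_s^\infty(u+r^{-2})\,\dd r$, which also tends to zero.

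Thus $\Mext$ at $m_\phi=0$ is approached by configurations with compactly supported $\phi$. On each of them the potential adds at most $\frac12m_\phi^2\int r^2\phi^2\,\dd r$, which vanishes with $m_\phi$. This proves \Eq{eq:nonmono} and completes the proof of D.

For $k\leq n$ and any decomposition $k=\sum_jk_j$ into two or more positive integers, \Eq{eq:nonmono} gives
\begin{equation}
\Mext(kQ)<\sum_j\Mext(k_jQ).
\end{equation}
None of these splittings is energetically allowed. Since $Q$ is arbitrary, the black holes can be as large as we like compared with $1/\mu$ and the Planck length.

\subsection{Relation to Previous Work}

For a massive dilaton, black holes were studied in Refs.~\cite{GH,HH}, and their tendency to fragment was noted in Ref.~\cite{HH}. Benakli \cite{Benakli} recently determined the extremal mass for $m_\phi q\to0$ and constructed regular solutions in that regime. Our results cover every value of $m_\phi q$ and general couplings.

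Two earlier exceptions to $\Delta S>0$ should be mentioned. The tree-level model of Ref.~\cite{HNS} evades the Euclidean argument but violates unitarity \cite{review}. Ref.~\cite{MPL} found negative $\alpha'$ corrections for rotating black strings.

The closest antecedent of \Sec{sec:mod} is the work of Loges, Noumi and Shiu \cite{LNS}. They showed at four-derivative order that operators like \Eq{eq:op} contribute with the unfavorable sign, so that positivity bounds alone do not imply the WGC in the presence of moduli. Our model realizes this possibility in an explicit two-derivative completion, and the violation is exact. Ref.~\cite{AHLR} argued from unitarity that threshold corrections favor the WGC, including for dilatonic black holes. Their dilatonic example is magnetic, and \Eq{eq:op} vanishes on it. Our model shows that the conclusion does not hold for all completions and all charges.

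\section{Discussion and Conclusions}\label{sec:disc}

For the theories in \Eq{eq:L}, the entropy inequality follows from the dominant energy condition and a minimum principle for the mass. It holds for black holes of any size relative to the Compton wavelengths of the heavy fields, and for either sign of the specific heat. Without moduli it implies the WGC at every charge. With moduli, the extremality bound is set by a black hole with scalar hair, and massive vectors can make that hair more costly.

The results are classical, so they describe a quantum theory only where loops are negligible. They do not cover massive fields of spin two or higher, or couplings to the Riemann tensor. We have not shown that the horizon is regular at exact extremality or on the exceptional null set of masses, and we treat these cases as limits of regular black holes.

We also do not claim that \Eq{eq:model} arises from quantum gravity. If it does, with the dilaton exactly massless, the WGC must be met by states outside those considered here, such as charged particles. It would be useful to know whether extended supersymmetry always supplies enough scalar exchange to offset the vectors. The comparison lemma offers a way to pose that question at finite mass.

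\appendix
\section{Generalization to Arbitrary Dimension}\label{app:D}

For $D>4$ we take the charges to be electric, and replace the prefactor $1/4\pi$ in \Eq{eq:L} by $2/\kappa^2$, where $\kappa^2=8\pi G$. In \Eq{eq:metric} we use the $(D-2)$-sphere, of unit area $\Omega_{D-2}$, and write
\begin{equation}
x=r^{D-3},\qquad N=1-\frac{2m}x,\qquad Y=\sigma xN,\qquad \Pi_I=\frac{q_I}{r^{D-2}}.
\end{equation}
With primes now denoting $x$ derivatives, the field equations are again \Eq{eq:EOM}, with
\begin{equation}
u=\frac{2r^2\HH}{(D-2)(D-3)},\qquad
K=\frac{2(D-3)}{D-2}\,x\left[\gamma_{ab}\phi'^a\phi'^b+\frac{(\mu^{-2})^{\alpha\beta}q'_\alpha q'_\beta}{r^{2(D-2)}}\right].
\end{equation}
The functional \eqref{eq:M}, integrated over $x$, gives $m(\infty)=\kappa^2M/[(D-2)\Omega_{D-2}]$. The entropy is an increasing function of the horizon value of $x$.

The arguments of Secs.~\ref{sec:thresh} and \ref{sec:exist} apply with $r$ replaced by $x$. The constant in \Eq{eq:dist} changes, and the estimate at infinity becomes $q_\alpha=O(r^{(D-1)/2})$, which still gives $\Pi_\alpha\to0$.

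If we define $\wt q^{\,2}=2\min_{q_\alpha}H/[(D-2)(D-3)]$, the constant trial configuration has $u\leq\wt q^{\,2}/2x^2$, and \Eq{eq:trial} follows. Finally, rescaling $r$ by $\lambda$ and all fluxes by $\lambda^{D-3}$ reproduces \Eq{eq:scale} for $\Mext(\lambda^{D-3}Q)/\lambda^{D-3}$. Results A, B and C therefore hold in every $D\geq4$, with the mass measured by $m(\infty)$.

\begin{thebibliography}{99}\small
\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, ``The string landscape, black holes and gravity as the weakest force,'' hep-th/0601001.
\bibitem{KMP} Y.~Kats, L.~Motl and M.~Padi, ``Higher-order corrections to mass-charge relation of extremal black holes,'' hep-th/0606100.
\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, ``Proof of the Weak Gravity Conjecture from Black Hole Entropy,'' arXiv:1801.08546.
\bibitem{HNS} Y.~Hamada, T.~Noumi and G.~Shiu, ``Weak Gravity Conjecture from Unitarity and Causality,'' arXiv:1810.03637.
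\bibitem{BLS} B.~Bellazzini, M.~Lewandowski and J.~Serra, ``Amplitudes' Positivity, Weak Gravity Conjecture, and Modified Gravity,'' arXiv:1902.03250.
\bibitem{RS} H.~S.~Reall and J.~E.~Santos, ``Higher derivative corrections to Kerr black hole thermodynamics,'' arXiv:1901.11535.
\bibitem{CLR2} C.~Cheung, J.~Liu and G.~N.~Remmen, ``Entropy Bounds on Effective Field Theory from Rotating Dyonic Black Holes,'' arXiv:1903.09156.
\bibitem{GP} G.~Goon and R.~Penco, ``A Universal Relation Between Corrections to Entropy and Extremality,'' arXiv:1909.05254.
\bibitem{AHLR} N.~Arkani-Hamed, Y.-t.~Huang, J.-Y.~Liu and G.~N.~Remmen, ``Causality, Unitarity, and the Weak Gravity Conjecture,'' arXiv:2109.13937.
\bibitem{CU} Q.-H.~Cao and D.~Ueda, ``Entropy constraints on effective field theory,'' arXiv:2201.00931.
\bibitem{AMNY} Y.~Abe, M.~M\'edevielle, T.~Noumi and K.~Yoshimura, ``Causality Constraints on Black Hole Thermodynamics in Nonlinear Electrodynamics'' (2025).
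\bibitem{RT1} J.~G.~Russo and P.~K.~Townsend, ``Black holes and causal nonlinear electrodynamics,'' arXiv:2601.07789.
\bibitem{RT2} J.~G.~Russo and P.~K.~Townsend, ``Weak Gravity and Causal Electrodynamics,'' arXiv:2612.29819, and references therein.
\bibitem{SW} D.~Sudarsky and R.~M.~Wald, Phys.\ Rev.\ D {\bf 46} (1992) 1453.
\bibitem{Heusler} M.~Heusler, ``No-Hair Theorems and Black Holes with Hair,'' gr-qc/9610019.
\bibitem{Struwe} M.~Struwe, Acta Math.\ {\bf 160} (1988) 19.
\bibitem{GM} G.~W.~Gibbons and K.~Maeda, Nucl.\ Phys.\ B {\bf 298} (1988) 741.
\bibitem{KLOPV} R.~Kallosh, A.~Linde, T.~Ort\'in, A.~Peet and A.~Van Proeyen, ``Supersymmetry as a Cosmic Censor,'' hep-th/9205027.
\bibitem{GKLTT} G.~W.~Gibbons, D.~Kastor, L.~A.~J.~London, P.~K.~Townsend and J.~Traschen, Nucl.\ Phys.\ B {\bf 416} (1994) 850.
\bibitem{SY} R.~Schoen and S.-T.~Yau, Commun.\ Math.\ Phys.\ {\bf 65} (1979) 45.
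\bibitem{GH} R.~Gregory and J.~A.~Harvey, ``Black holes with a massive dilaton,'' hep-th/9209070.
\bibitem{HH} J.~H.~Horne and G.~T.~Horowitz, ``Black Holes Coupled to a Massive Dilaton,'' hep-th/9210012.
\bibitem{Benakli} K.~Benakli, ``How a Small Dilaton Mass Shifts Black Hole Extremality,'' arXiv:2612.20989.
\bibitem{review} D.~Harlow, B.~Heidenreich, M.~Reece and T.~Rudelius, ``The Weak Gravity Conjecture: A Review,'' arXiv:2201.08380.
\bibitem{MPL} L.~Ma, Y.~Pang and H.~L\"u, ``Negative Corrections to Black Hole Entropy from String Theory,'' arXiv:2212.03262.
\bibitem{LNS} G.~J.~Loges, T.~Noumi and G.~Shiu, ``Duality and Supersymmetry Constraints on the Weak Gravity Conjecture,'' arXiv:2006.06696; see also arXiv:1909.01352.
\end{thebibliography}

\end{document}
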